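\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ps}{P^{\sharp}}
\newcommand{\step}[1]{\par\medskip\noindent\textbullet\ \textit{#1}}

\title{The critical exponent of a Fujita-type heat exchanger system\\ with variable exchange rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two populations that diffuse in $\R^N$ with diffusivities $c$ and $d$, exchange individuals, and grow through Fujita-type reactions. For constant exchange rates, Tr\'eton proved that the critical exponent is $2/N$, leaving the critical case aside. We allow the rates to be any measurable functions of time and space lying between two positive constants. Blow-up is then systematic up to and including the exponent $2/N$. This exponent is critical for all such rates if and only if $N\geq2$ or $1/9\leq d/c\leq9$. In the other cases suitable rates raise the critical exponent. We characterize its largest value through the linear problem and show that it has order $\sqrt{\max(c,d)/\min(c,d)}$. Periodic rates never change the exponent, and for them we also find the order of the lifespan of small solutions.
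\end{abstract}

\noindent\textbf{MSC2020:} 35K40, 35B44, 35B33, 35K57.

\tableofcontents

\section{Introduction}

This paper deals with the lifetime of the solutions to
\begin{equation}\label{NL}
\left\{\begin{array}{lll}
\partial_tu=c\Delta u-\mu(t,x)u+\nu(t,x)v+u^{1+p}, & t>0, & x\in\R^N,\\
\partial_tv=d\Delta v+\mu(t,x)u-\nu(t,x)v+\kappa v^{1+q},\quad & t>0, & x\in\R^N,\\
(u,v)|_{t=0}=(u_0,v_0), & & x\in\R^N,
\end{array}\right.
\end{equation}
where $N\geq1$, $c,d,p,q>0$ and $\kappa\in\{0,1\}$. The data $u_0,v_0\in L^1(\R^N)\cap L^\infty(\R^N)$ are always non-negative, with $u_0+v_0\not\equiv0$. The exchange rates are measurable functions such that
\begin{equation}\label{adm}
\Lambda^{-1}\leq\mu(t,x)\leq\Lambda,\qquad\Lambda^{-1}\leq\nu(t,x)\leq\Lambda
\end{equation}
for some $\Lambda\geq1$. We call them \emph{$\Lambda$-admissible}, or simply \emph{admissible}. The reactions enter our results through
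\[
P:=p\quad\text{if }\kappa=0,\qquad\qquad P:=\min(p,q)\quad\text{if }\kappa=1.
\]

The usual fixed point argument gives a unique mild solution on a maximal interval $[0,T^*)$. It is non-negative, continuous in $L^1$, locally bounded in $L^\infty$, and continuous in $L^\infty$ for $t>0$. The system is cooperative, so the comparison principle applies. The solution is \emph{global} if $T^*=\infty$. Otherwise its $L^\infty$-norm is unbounded as $t\to T^*$, and it \emph{blows up}. Blow-up is \emph{systematic} when it occurs for all data.

\medskip

For the equation $\partial_tu=\Delta u+u^{1+p}$, Fujita \cite{Fu} proved that blow-up is systematic if $p<2/N$ and that small solutions are global if $p>2/N$. The value $p=2/N$ belongs to the blow-up range \cite{Ha,KST,We}, and the lifespan of small solutions was estimated by Lee and Ni \cite{LN}. Systems coupled through their reactions were treated by Escobedo and Herrero \cite{EH}. For these, Fila, Levine and Uda \cite{FLU} showed that unequal diffusivities do not move the threshold.

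System \eqref{NL} was introduced, with constant $\mu$ and $\nu$, by Tr\'eton \cite{Tr}. He proved that blow-up is systematic if $P<2/N$, and that solutions are global if $P>2/N$ and the data and their Fourier transforms are small in $L^1$. The case $P=2/N$ is not covered. Liu \cite{Li} replaced the Laplacians by fractional Laplacians of possibly different orders, and obtained global existence, asymptotic profiles and lower bounds on the lifespan. Both papers rest on the Fourier analysis of the linear \emph{heat exchanger}
\begin{equation}\label{L}
\left\{\begin{array}{l}
\partial_t\bu=c\Delta\bu-\mu\bu+\nu\bv,\\
\partial_t\bv=d\Delta\bv+\mu\bu-\nu\bv,
\end{array}\right.
\end{equation}
and therefore need constant rates.

Here we settle the critical case and decide when the assumption of constant rates can be removed. Since the exchanges neither create nor destroy mass, one may expect that they never affect the exponent. This is true for $N\geq2$. For $N=1$ it is true exactly when the larger diffusivity is at most nine times the smaller one.

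\medskip

Our starting point is that $\bw=\bu+\bv$ solves $\partial_t\bw=\Delta(a\bw)$, with a measurable coefficient $a$ between $c$ and $d$. This is the setting of the duality estimates of Pierre and Schmitt \cite{PS} in $L^2$ and of Ca\~nizo, Desvillettes and Fellner \cite{CDF} in $L^{2+\varepsilon}$. Such equations and their adjoints may decay at anomalous rates \cite{KPV,Kr}, and their $L^r$-theory may fail for $r\neq2$, even in one dimension (Krylov \cite{Kr}, Dong and Li \cite{DL}).

We prove the linear estimates that we need with tools from other areas. The exponent $2K/(K-1)$ below is the one in Astala's theorem on quasiconformal maps \cite{As}. Identity \eqref{burk} is a form of the relation between the functions of Burkholder and \v{S}ver\'ak described in \cite{BM}. We solve an obstacle problem at each level of the solution, a device used for Riesz transforms by Ouyang, Spector and Stockdale \cite{OSS}. Our first example is a parabolic version of Faraco's staircase laminates \cite{Fa}.

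\medskip

The results are stated in Section \ref{S2}. Section \ref{S3} treats the linear system \eqref{L}. Global existence is proved in Section \ref{S4}, and blow-up in Section \ref{S5}.

\section{Notations and main results}\label{S2}

As in \cite{Tr}, bold letters are reserved for solutions to the linear system. We set
\[
a_-:=\min(c,d),\qquad a_+:=\max(c,d),\qquad K:=\sqrt{\frac{a_+}{a_-}},\qquad r_*:=\frac{2K}{K-1}\in(2,\infty].
\]
The heat kernel is $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. For a pair $f=(f_1,f_2)$ we write $|f|=|f_1|+|f_2|$, and $\|f\|_r$ is the norm of $|f|$ in $L^r(\R^N)$. Inequalities between pairs are componentwise. The letter $C$ denotes positive constants that may change from line to line.

We call the rates \emph{periodic} if they have a common period in $t$ (and are arbitrary in $x$), or a common full-rank lattice of periods in $x$ (and are arbitrary in $t$). This includes rates that depend on $x$ only or on $t$ only, and in particular constant rates.

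\subsection{The linear problem \eqref{L}}

Let $S(t,s)f$ be the value at time $t$ of the solution to \eqref{L} that equals $f$ at time $s$. The operators $S(t,s)$ preserve positivity. For $f\geq0$, the functions $\bw:=\bu+\bv$ and $\bz:=c\bu+d\bv$ satisfy
\begin{equation}\label{wz}
\partial_t\bw=\Delta\bz,\qquad a_-\bw\leq\bz\leq a_+\bw,\qquad\|\bw(t)\|_1=\|f\|_1 .
\end{equation}
The following estimates replace the uniform decay used in \cite{Tr}.

\begin{proposition}[Decay estimates]\label{decay}
Let the rates be $\Lambda$-admissible, $s\geq0$ and $f\in L^1(\R^N)^2$.
\begin{itemize}
\item[(i)] If $1\leq r<r_*$, there is $C=C(N,c,d,r)$ such that, for all $T>0$,
\[
\int_{s+T}^{s+2T}\|S(t,s)f\|_r^r\,dt\leq C\,T^{1-N(r-1)/2}\|f\|_1^r .
\]
\item[(ii)] If $N=1$, then $\|S(t,s)f\|_\infty\leq C(t-s)^{-1/(8K)}\|f\|_1$ for $t\geq s+1$, with $C=C(c,d,\Lambda)$.
\item[(iii)] If the rates are periodic, then $\|S(t,s)f\|_\infty\leq C(t-s)^{-N/2}\|f\|_1$ for $t>s$, with $C$ independent of $s,t,f$.
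\end{itemize}
\end{proposition}

The mass that the reactions produce from a small datum is measured by
\[
I_{r,\Lambda}(T):=\sup\Big\{\int_1^T\|S(t,0)f\|_r^r\,dt\ :\ \|f\|_1\leq1,\ \text{$\Lambda$-admissible rates}\Big\},\qquad1\leq T\leq\infty,
\]
with $r=1+P$. We therefore define
\begin{equation}\label{Psharp}
\Ps:=\inf\big\{P>0\ :\ I_{1+P,\Lambda}(\infty)<\infty\text{ for every }\Lambda\geq1\big\}.
\end{equation}
By scaling in $x$ and symmetry, $\Ps$ depends only on $N$ and $K$.

\begin{theorem}[The exponent $\Ps$]\label{lin}
If $N\geq2$ or $K\leq3$, then $\Ps=2/N$. If $N=1$ and $K>3$, then
\[
\Ps>2\qquad\text{and}\qquad\gamma K\leq\Ps\leq2+6(K-3),
\]
where $\gamma>0$ is an absolute constant.
\end{theorem}

\subsection{The semi-linear problem \eqref{NL}}

The next three theorems show that $2/N$ and $\Ps$ are the two thresholds of \eqref{NL}.

\begin{theorem}[Possible global existence]\label{glob}
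Let the rates be admissible. Assume that $P>\Ps$, or that $P>2/N$ and the rates are periodic. Then there is $m_0>0$ such that, if
\[
m:=\|(u_0,v_0)\|_1+\|(u_0,v_0)\|_\infty<m_0,
\]
the solution to \eqref{NL} is global and tends to zero uniformly. For periodic rates, moreover, $\|(u,v)(t)\|_\infty\leq Cm(1+t)^{-N/2}$.
\end{theorem}

\begin{theorem}[Systematic blow-up]\label{bu}
Let the rates be admissible and $P\leq2/N$. Then every solution to \eqref{NL} blows up. For fixed $(u_0,v_0)$ and small $\varepsilon>0$, the lifetime $T_\varepsilon$ of the solution with datum $\varepsilon(u_0,v_0)$ satisfies
\begin{equation}\label{life}
T_\varepsilon\leq C\varepsilon^{-\frac{2P}{2-NP}}\quad\text{if }P<\frac2N,\qquad\qquad\log T_\varepsilon\leq C\varepsilon^{-\frac2N}\quad\text{if }P=\frac2N .
\end{equation}
The reverse inequalities hold, with $1/C$ in place of $C$, if the rates are periodic or if $1+P<r_*$. The last condition is automatic when $N\geq2$ or $K<3$.
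\end{theorem}

\begin{theorem}[Systematic blow-up beyond the Fujita exponent]\label{bu2}
If $P<\Ps$, there are admissible rates for which every solution to \eqref{NL} blows up.
\end{theorem}

Together with Theorem \ref{lin}, they give the main result of the paper.

\begin{corollary}[Validity of the Fujita dichotomy]\label{main}
Given $N,c,d$, the following are equivalent.
\begin{itemize}
\item[(a)] For all admissible rates, blow-up is systematic when $P\leq2/N$ and small data give global solutions when $P>2/N$.
\item[(b)] $N\geq2$ or $1/9\leq d/c\leq9$.
\end{itemize}
\end{corollary}

\begin{remarks}[on these results]\leavevmode
\step{Constant rates.} For all $N,c,d$, Theorems \ref{glob} and \ref{bu} contain the two main theorems of \cite{Tr}. They add the critical case and the order of the lifespan, and they require nothing of the Fourier transforms of the data.

\step{The number nine.} By Proposition \ref{decay}\,(i), on average in time the $L^r$-norms decay as for the heat equation when $r<r_*$. The Fujita problem involves $r$ close to $1+2/N$, and (b) is exactly the condition $1+2/N\leq r_*$.

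\step{The case $N=1$, $K>3$.} For $2<P<\Ps$ the outcome depends on the rates: small solutions are global for periodic rates, and blow-up is systematic for some others. We have no closed formula for $\Ps$ in this case, and we do not decide whether blow-up can be systematic at $P=\Ps$.
\end{remarks}

\section{Asymptotic behavior of the heat exchanger system}\label{S3}

By linearity and positivity, we only need to consider data $f\geq0$. We start with Gaussian bounds. They are useful on bounded time intervals, and the lower one is also uniform for $\tau\geq1$ when $\Lambda=1$.

\begin{lemma}\label{ker}
Let $f\geq0$ and $\tau=t-s>0$, and assume \eqref{adm} on $(s,t)\times\R^N$. Then, for $i=1,2$,
\[
K^{-N}e^{-\Lambda\tau}\sinh(\tau/\Lambda)\,G_{a_-\tau}*|f|\ \leq\ (S(t,s)f)_i\ \leq\ K^Ne^{\Lambda\tau}\,G_{a_+\tau}*|f| .
\]
\end{lemma}

\begin{proof}
Write the exchange matrix as $-\Lambda\,\mathrm{Id}+B(t,x)$. With $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ we have $J/\Lambda\leq B\leq\Lambda(\mathrm{Id}+J)$ entrywise. Iterating Duhamel's formula expands $e^{\Lambda\tau}S(t,s)f$ in a series that is monotone in $B\geq0$. For constant $B$, the $n$-th term is an integral over a simplex of volume $\tau^n/n!$, in which the successive heat kernels combine into kernels $G_\theta$ with $a_-\tau\leq\theta\leq a_+\tau$. These satisfy $K^{-N}G_{a_-\tau}\leq G_\theta\leq K^NG_{a_+\tau}$. So the sum lies between $K^{-N}e^{\tau B}G_{a_-\tau}*f$ and $K^Ne^{\tau B}G_{a_+\tau}*f$. Take $B=J/\Lambda$ and $B=\Lambda(\mathrm{Id}+J)$, and recall that the entries of $e^{\sigma J}$ are $\cosh\sigma$ and $\sinh\sigma$.
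\end{proof}

With the conservation of mass, this gives $C_0=C_0(N,c,d,\Lambda)\geq1$ such that, for $1\leq r\leq\infty$,
\begin{equation}\label{loc}
\|S(t,s)f\|_r\leq C_0\|f\|_r\quad\text{if }t-s\leq1,\qquad\|S(t,s)f\|_\infty\leq C_0\|f\|_1\quad\text{if }t-s\geq1 .
\end{equation}
In particular, finiteness of $I_{r,\Lambda}(\infty)$ persists when $r$ increases. Hence $I_{1+P,\Lambda}(\infty)<\infty$ for all $P>\Ps$ and all $\Lambda$.

\subsection{Decay estimates}

To prove Proposition \ref{decay}\,(i), we follow along the flow an energy that measures the excess of $\bw$ over a level $\lambda$, and then integrate in $\lambda$. For $\lambda>0$ and $g\in L^2(\R^N)$, let
\[
E_\lambda(g):=\sup\Big\{\int(g-\lambda)\varphi-\frac12\int\big(|\nabla\varphi|^2+\varphi^2\big)\ :\ \varphi\in H^1\cap L^1,\ \varphi\geq0\Big\}\geq0 .
\]

\begin{lemma}\label{obs}
The supremum is attained at a unique $\phi$, which belongs to $H^2$. The function $E_\lambda$ is of class $C^1$ on $L^2$, with gradient $\phi$. Moreover, almost everywhere,
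\[
b:=(1-\Delta)\phi=(g-\lambda)\one_{\{\phi>0\}},\qquad g\leq\lambda\ \text{ on }\{\phi=0\},
\]
and $b\in L^1$ with $\int b\geq0$.
\end{lemma}

\begin{proof}
Maximizing sequences are bounded in $H^1\cap L^1$. Weak compactness, Fatou's lemma and strict concavity give a unique maximizer. It satisfies
\begin{equation}\label{VI}
\langle\phi,\varphi-\phi\rangle_{H^1}\geq\int(g-\lambda)(\varphi-\phi)
\end{equation}
for all competitors $\varphi$. If $\tilde\phi$ corresponds to $\tilde g$, adding the two inequalities gives $\|\phi-\tilde\phi\|_{H^1}\leq\|g-\tilde g\|_{H^{-1}}$. Since
\[
\int(\tilde g-g)\phi\leq E_\lambda(\tilde g)-E_\lambda(g)\leq\int(\tilde g-g)\tilde\phi,
\]
the claim on the gradient follows. The choice $\tilde g=g(\cdot+h)$ yields $\|\phi(\cdot+h)-\phi\|_{H^1}\leq|h|\|g\|_2$, so $\phi\in H^2$.

Now \eqref{VI} says that $b-g+\lambda\geq0$ and $\int(b-g+\lambda)\phi=0$. As $b=0$ almost everywhere on $\{\phi=0\}$, we obtain the two pointwise statements. Finally $b\leq(g-\lambda)_+\in L^1$, and for standard cut-offs $\chi_R$ we have $\int b\chi_R=\int\phi(\chi_R-\Delta\chi_R)\to\int\phi$. By Fatou's lemma $b\in L^1$, and then $\int b=\int\phi\geq0$.
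\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]\leavevmode
\step{Proof of (i).} No constant here will depend on $\Lambda$. By translation, scaling and density, we may thus assume that $s=0$, $T=1$, $a_\pm=K^{\pm1}$, $0\leq f\in C_c^\infty$ and $\|f\|_1=1$. By H\"older's inequality and \eqref{wz}, we may also assume $2<r<r_*$. The functions $\bu,\bv$ are bounded on $(0,2)\times\R^N$ and belong to $H^1(0,2;L^2)\cap L^2(0,2;H^2)$. Set
\[
k:=1+\frac N2\Big(1-\frac1r\Big),\qquad(W,Z):=t^ke^{-Kt}(\bw,\bz),\qquad M:=\max(W,Z).
\]
Then $\min(W,Z)\geq M/K$ and, as $Z\leq KW$,
\[
\partial_tW\leq(\Delta-1)Z+\frac ktW .
\]

Let $\phi$ and $b$ be given by Lemma \ref{obs} for $g=W(t)$, and put
\[
h_\lambda:=(W-\lambda)(Z-\lambda)\one_{\{M>\lambda\}},\qquad J_\lambda(t):=\int W\phi .
\]
We claim that $h_\lambda\leq(Z-\lambda)b$. On $\{\phi>0\}$ the right-hand side is $(W-\lambda)(Z-\lambda)$, which is non-negative where $M\leq\lambda$. On $\{\phi=0\}$ we have $W\leq\lambda$, so $M>\lambda$ forces $Z>\lambda$, and $h_\lambda\leq0$. This proves the claim. Since $\int b\geq0$, we get
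\[
\frac d{dt}E_\lambda(W)=\int\phi\,\partial_tW\leq-\int Zb+\frac ktJ_\lambda\leq-\int h_\lambda+\frac ktJ_\lambda .
\]
As $E_\lambda(W(0))=0$ and $E_\lambda\geq0$, it follows that
\begin{equation}\label{level}
\int_0^2\!\!\int h_\lambda\,dx\,dt\leq\int_0^2\frac ktJ_\lambda(t)\,dt .
\end{equation}

We multiply \eqref{level} by $\lambda^{r-3}$ and integrate over $\lambda>0$. On the left, Fubini's theorem applies because $|h_\lambda|\leq M^2\one_{\{M>\lambda\}}$, and
\begin{equation}\label{burk}
\int_0^\infty\lambda^{r-3}h_\lambda\,d\lambda=\frac{M^{r-1}\big(r\min(W,Z)-(r-2)M\big)}{r(r-1)(r-2)}\geq\frac{r/K-r+2}{r(r-1)(r-2)}\,W^r .
\end{equation}
The last coefficient is positive precisely because $r<r_*$.

For the right-hand side, let $W_\lambda:=W\one_{\{W>\lambda/2\}}$ and $\mathcal R:=(1-\Delta)^{-1}$. Lemma \ref{obs} gives $J_\lambda=\|\phi\|_{H^1}^2+\lambda\int\phi$. Therefore
\[
J_\lambda\leq\frac\lambda2\int\phi+\|W_\lambda\|_{H^{-1}}\|\phi\|_{H^1}\leq\frac12J_\lambda+\frac12\int W_\lambda\,\mathcal RW_\lambda .
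\]
As $\mathcal R$ preserves positivity, $J_\lambda\leq\int W_\lambda\,\mathcal RW$, whence
\[
\int_0^\infty\lambda^{r-3}J_\lambda\,d\lambda\leq C\int W^{r-1}\mathcal RW\leq C\|W\|_r^{r-1}\|\mathcal RW\|_r .
\]
Split the integral $\mathcal RW=\int_0^\infty e^{-\sigma}G_\sigma*W\,d\sigma$ at $\sigma=\eta t$, where $\eta>0$. Using $\|G_\sigma\|_r=C\sigma^{1-k}$ and $\|W\|_1\leq t^k$, we find $\|\mathcal RW\|_r\leq t\,(\eta\|W\|_r+C\eta^{1-k})$. So the finite quantity $X:=\int_0^2\|W\|_r^r\,dt$ satisfies
\[
X\leq C\eta X+C\eta^{1-k}X^{1-1/r}.
\]
A small $\eta$ gives $X\leq C$, which proves (i).

\step{Proof of (ii).} Rescale $x$ so that $a_+=1$ and $a_-=K^{-2}$, and let $\alpha:=1/(8K)$. Let $H$ be the even function with $H(0)=0$ and $H'(y)=h(y):=\frac14(y+\min(Ky,1))$ for $y\geq0$. For $a\in[K^{-2},1]$ and almost every $y>0$,
\begin{equation}\label{ric}
\tfrac12yh+a(h'-h^2)\geq\alpha .
\end{equation}
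Indeed, if $y<1/K$, then $h\leq1/2$ and $a(h'-h^2)\geq1/(4K)$. If $1/K<y\leq1$, then $h'\geq h^2$ and $yh/2\geq\alpha$. If $y>1$, then $h'<h^2$, so the left-hand side is smallest for $a=1$, where it equals $(y^2+3)/16$.

Inequality \eqref{ric} means that $F(\sigma,x):=\sigma^{-\alpha}e^{-H(x/\sqrt\sigma)}$ satisfies $\partial_\sigma F\geq a\,\partial_{xx}F$ for all these $a$. By \eqref{wz}, the function $\tau\mapsto\int\bw(\tau,x)F(t-\tau,x-x_0)\,dx$ is non-increasing on $[s,t-1]$. Thus
\[
\int\bw(t-1,x)e^{-H(x-x_0)}\,dx\leq(t-s)^{-\alpha}\|f\|_1\qquad\text{for all }x_0\in\R .
\]
Since $G_1\leq Ce^{-H}$, Lemma \ref{ker} on $(t-1,t)$ gives (ii).

\step{Proof of (iii).} We first show that $S(t,s)(1,1)$ is bounded uniformly in $t\geq s\geq0$. If the rates are periodic in $x$, this solution is periodic with constant mass per cell, and Lemma \ref{ker} gives the bound.

Let now the rates have period $\omega$ in $t$. Suppose first that they are also $L\mathbb Z^N$-periodic in $x$. The compact operator $S(\omega,0)$ preserves the set of non-negative pairs of unit mass on the torus, so Schauder's theorem gives a non-trivial solution $(\bu,\bv)\geq0$ that is periodic in $t$ and $x$. By \eqref{wz}, $\int_0^\omega\bz\,dt$ is harmonic and periodic, hence constant. We normalize it to be $1$, so that $1/a_+\leq\int_0^\omega\bw\,dt\leq1/a_-$. Averaging Lemma \ref{ker} over $s\in(t-2\omega,t-\omega)$ shows that $\bu$ and $\bv$ lie between two positive constants independent of $L$. By comparison, $S(t,s)(1,1)$ is bounded independently of $L$. For a general dependence on $x$, we periodize the restriction of the rates to $(-L/2,L/2)^N$ and let $L\to\infty$, using dominated convergence in the series of Lemma \ref{ker}.

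The operators $S(t,s)$ are thus uniformly bounded on $L^\infty$. We conclude by extrapolation, as in \cite{Co}. By Lemma \ref{ker},
\[
A:=\sup_{0<t-s\leq T}(t-s)^{N/2}\|S(t,s)\|_{L^1\to L^\infty}
\]
is finite for each $T$. Let $t-s=4\tau\leq T$. By (i), there is $\sigma\in(s+\tau,s+2\tau)$ with $\|S(\sigma,s)f\|_2\leq C\tau^{-N/4}\|f\|_1$. By interpolation, $\|S(t,\sigma)\|_{L^2\to L^\infty}\leq C\sqrt A\,\tau^{-N/4}$. Hence $A\leq C\sqrt A$ with $C$ independent of $T$.
\end{proof}

\subsection{Rates that concentrate the population}

In this subsection $N=1$, $d=1$ and $c=K^{-2}$. We give two constructions, both with $\nu\equiv1$. The first works as soon as $K>3$, and the second gives the right order for large $K$. They use the datum and the cut-off
\begin{equation}\label{eT}
e_T:=T^{-1/2}\one_{\{|x|<\sqrt T\}}\,(1,1),\qquad
\zeta(x):=\begin{cases}1,&|x|\leq1/2,\\ \sin^2(\pi x),&1/2\leq|x|\leq1,\\0,&|x|\geq1.\end{cases}
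\end{equation}
Note that $\|e_T\|_1=4$, $\zeta\in W^{2,\infty}$ and $\zeta''\geq-4\pi^2\zeta$.

\begin{lemma}\label{lam}
If $K>3$, there are $r>3$ and $\Lambda\geq1$ such that $I_{r,\Lambda}(\infty)=\infty$.
\end{lemma}

\begin{proof}
Fix $3<k<k'<K$. For $1<\rho<k$, the numbers
\[
\theta_1:=\frac{k-1}{k\rho-1},\qquad\theta_2:=\frac{k-\rho}{(k-1)\rho}
\]
lie in $(0,1)$ and satisfy
\begin{equation}\label{bary}
\theta_1\rho+(1-\theta_1)\frac1k=1,\qquad\theta_2\rho+(1-\theta_2)\frac\rho k=1 .
\end{equation}
At $\rho=1$, the function $\theta_1\theta_2\rho^3$ has value $1$ and derivative $(k-3)/(k-1)>0$. We can therefore fix $\rho$ and $\theta<\theta_1\theta_2$ with $\theta\rho^3>1$. Set
\begin{gather*}
Q:=(\tfrac12,1)\times(-\tfrac12,\tfrac12),\qquad D\psi:=(1+\partial_{xx}\psi,\ 1+K\partial_t\psi),\\
\Sigma:=\{(X,Y)\ :\ X>1/k',\ 1/k'<Y/X<k'\}.
\end{gather*}
The open set $\Sigma$ satisfies $\rho\Sigma\subset\Sigma$. It contains the segments $[1/k,\rho]\times\{1\}$ and $\{\rho\}\times[\rho/k,\rho]$.

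\step{Step 1.} We find $\psi\in C_c^\infty(Q)$ such that $D\psi\in\Sigma$ everywhere and $D\psi=(\rho,\rho)$ on an open set $O\subset Q$ with $|O|>\theta|Q|$.

Mollifying step functions and using \eqref{bary}, we get smooth $1$-periodic functions $g_1,g_2$ of mean zero, with values in $[1/k-1,\rho-1]$ and $[\rho/k-1,\rho-1]$ respectively, such that $g_i=\rho-1$ on an interval of length as close to $\theta_i$ as we wish. Let $H_1,H_2$ be periodic with $H_1''=g_1$ and $H_2'=g_2$.

Take $\chi_1\in C_c^\infty(Q;[0,1])$, equal to $1$ on an open subset of nearly full measure, and let $\tilde\psi:=j^{-2}\chi_1H_1(jx)$. Then
\[
D\tilde\psi=(1+\chi_1g_1(jx),\,1)+O(1/j),
\]
with no error term on that subset. For large $j$, we thus have $D\tilde\psi\in\Sigma$, and $D\tilde\psi=(\rho,1)$ on an open set $O_1$ of measure close to $\theta_1|Q|$. Choose $\chi_2\in C_c^\infty(O_1;[0,1])$ in the same way, and let $\psi:=\tilde\psi+(Kj')^{-1}\chi_2H_2(j't)$. On $O_1$,
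\[
D\psi=(\rho,\,1+\chi_2g_2(j't))+O(1/j'),
\]
with no error term in the interior of $\{\chi_2=1\}$. For large $j'$, we obtain $D\psi\in\Sigma$, and $D\psi=(\rho,\rho)$ on an open set of measure as close to $\theta_1\theta_2|Q|$ as we wish.

\step{Step 2.} For some small $\ell>0$, the set $O$ contains finitely many disjoint rectangles $Q_i=\{(t_i+\ell^2t,x_i+\ell x):(t,x)\in Q\}$ of total measure at least $\theta|Q|$. Define $\psi_0:=0$ and
\[
\psi_{n+1}(t,x):=\psi(t,x)+\rho\ell^2\sum_i\psi_n\Big(\frac{t-t_i}{\ell^2},\frac{x-x_i}\ell\Big).
\]
On $Q_i$, $D\psi_{n+1}$ is a rescaled copy of $\rho D\psi_n$. Elsewhere it equals $D\psi$. By induction, $\psi_n\in C_c^\infty(Q)$, $D\psi_n\in\Sigma$, and $D\psi_n=(\rho^n,\rho^n)$ on a subset of $Q$ of measure at least $\theta^n|Q|$. Also $\|\psi_n\|_{C^4}\leq L^n$ for some $L>1$.

\step{Step 3.} We turn $\psi_n$ into a solution to \eqref{L}. Let $T:=L^{2n}$ and
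\[
(\bar w,K\bar z)(t,x):=(D\psi_n)\Big(\frac tT,\frac x{\sqrt T}\Big),\qquad\bar u:=\frac{\bar w-\bar z}{1-c},\qquad\bar v:=\frac{\bar z-c\bar w}{1-c}.
\]
Then $\bar u+\bar v=\bar w$, $c\bar u+\bar v=\bar z$ and $\partial_t\bar w=\partial_{xx}\bar z$. Hence
\[
\mathcal E:=\partial_t\bar u-c\,\partial_{xx}\bar u=-(\partial_t\bar v-\partial_{xx}\bar v),\qquad|\mathcal E|\leq CL^n/T=CL^{-n}.
\]
Since $k'<K$, there is $\beta>0$ independent of $n$ such that $\beta\bar w\leq\bar u,\bar v\leq\bar w$. As $\bar w>1/k'$, we have $|\mathcal E|\leq\bar v/2$ for large $n$. The rates $\nu:=1$ and $\mu:=(\bar v-\mathcal E)/\bar u$ are then $\Lambda$-admissible with $\Lambda=2/\beta$, and $(\bar u,\bar v)$ solves \eqref{L}.

The function $\xi:=T^{-1/2}e^{-4\pi^2t/T}\zeta(x/\sqrt T)$ satisfies $\partial_t\xi\leq a\,\partial_{xx}\xi$ for $a\in\{c,1\}$, and $\bar u,\bar v$ are constant where $\partial_x\xi\neq0$. So $\xi\,(\bar u,\bar v)$ is a sub-solution, and it lies below $S(t,0)e_T$. Consequently
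\[
4^rI_{r,\Lambda}(T)\geq\theta^n|Q|\,T^{3/2}\big(e^{-4\pi^2}\rho^nT^{-1/2}\big)^r=C^{-1}\big(\theta\rho^rL^{3-r}\big)^n .
\]
This tends to infinity if $r>3$ is close enough to $3$.
\end{proof}

In the second construction, individuals near the origin are kept mostly in the slow environment. This trap narrows whenever the time approaches a Cantor-like set of integers.

\begin{lemma}\label{trap}
There is an absolute constant $\gamma_0>0$ such that $I_{r,K^2}(\infty)=\infty$ whenever $K\geq8$ and $1<r<\gamma_0K$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of non-negative integers whose digits in base $8$ are $0$ or $1$. Put
\[
\delta(t):=\operatorname{dist}(t,\mathcal C),\qquad\sigma(t):=\sqrt{1+c\,\delta(t)},\qquad\nu:=1,\qquad
\mu:=\begin{cases}c,&|x|\leq2\sigma(t),\\1,&|x|>2\sigma(t).\end{cases}
\]
In Steps 1 and 2, all constants are absolute.

\step{Step 1: a sub-solution to the adjoint system.} Fix $t_*\in\mathcal C$. For $0\leq t\leq t_*$, let $s:=K^2+t_*-t$. Then $1\leq\sigma^2\leq cs$ and $|\sigma'|\leq c/(2\sigma)$. Define
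\[
h:=\begin{cases}(x^2+\sigma^2)/(2\sigma),&|x|\leq\sigma,\\|x|,&|x|>\sigma,\end{cases}\qquad\omega:=\frac1\sigma\,\zeta\Big(\frac x{2\sigma}\Big),
\]
\[
y_1:=\frac{(1+1/s)h-\omega}{\sqrt s},\qquad y_2:=\frac h{\sqrt s},\qquad F_i:=A(t)\,(1-y_i)_+^2 .
\]
We will choose $A>0$ increasing, with $A(t_*)=1$, so that almost everywhere
\begin{equation}\label{adj}
\partial_tF_1+c\,\partial_{xx}F_1+\mu(F_2-F_1)\geq0,\qquad\partial_tF_2+\partial_{xx}F_2+F_1-F_2\geq0 .
\end{equation}
The $i$-th inequality is clear on $\{y_i\geq1\}$. By convexity of $y\mapsto(1-y)_+^2$, it holds on $\{y_i<1\}$ provided that
\begin{equation}\label{suff}
\frac{A'}A(1-y_i)^2+2a_i|\partial_xy_i|^2\geq2(1-y_i)\mathcal L_i,
\end{equation}
where $a_1=c$, $a_2=1$ and
\[
\mathcal L_1:=\partial_ty_1+c\,\partial_{xx}y_1+\mu(y_2-y_1),\qquad\mathcal L_2:=\partial_ty_2+\partial_{xx}y_2+y_1-y_2 .
\]
A computation gives
\begin{align*}
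\sqrt s\,\mathcal L_1&=\Big(1+\frac1s\Big)(\partial_th+c\,\partial_{xx}h)-\partial_t\omega-c\,\partial_{xx}\omega+\frac{h-\omega}{2s}+\frac{3h}{2s^2}+\mu\Big(\omega-\frac hs\Big),\\
\sqrt s\,\mathcal L_2&=\partial_th+\frac{3h}{2s}+\partial_{xx}h-\omega .
\end{align*}

If $|x|>2\sigma$, then $h=|x|$, $\omega=0$ and $\mu=1$. Thus $\mathcal L_1\leq0$, $\mathcal L_2=3y_2/(2s)$ and $|\partial_xy_2|^2=1/s$. So \eqref{suff} follows from $y_2(1-y_2)\leq1/4$.

If $|x|\leq2\sigma$, then $\mu=c$, $\partial_{xx}h\leq\omega$ and $y_i\leq4\sigma/\sqrt s\leq4/K\leq1/2$. Moreover, each of $|\partial_th|$, $|\partial_t\omega|$, $h/s$, $c\,\omega$ and $c|\partial_{xx}\omega|$ is at most $Cc/\sigma$. Hence $\mathcal L_i\leq C_1c/(\sigma\sqrt s)$, and \eqref{suff} holds with the choice
\[
\frac{A'}A:=\frac{4C_1c}{\sigma\sqrt s}\leq\frac{4C_1}{K\sqrt{s\,\delta(t)}} .
\]

\step{Step 2: a lower bound for $A(0)$.} Let $J_n:=(t_*-8^n,t_*)$ and $0\leq i\leq n$. Each point of $\mathcal C$ is within $8^i$ of $8^i\mathcal C$, and an interval of length $8^n$ contains at most $2^{n-i+1}$ points of $8^i\mathcal C$. So $J_n\cap\{\delta\leq8^i\}$ has measure at most $C2^{n-i}8^i$. The set $J_n\cap\{\delta\leq1\}$ contributes at most $C2^n$ to the integral of $\delta^{-1/2}$, and $\delta\leq8^n$ on $J_n$. Therefore
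\[
\int_{J_n}\delta^{-1/2}\,dt\leq C\sum_{i=0}^n2^{n-i}8^{i/2}\leq C\,8^{n/2}.
\]
Since $s\geq1$ on $J_0$ and $s\geq8^{n-1}$ on $J_n\setminus J_{n-1}$, we get $\int_0^{t_*}(s\delta)^{-1/2}dt\leq C\log(2+t_*)$. Hence $A(0)\geq(2+t_*)^{-C_2/K}$.

\step{Step 3: conclusion.} Now $C$ may depend on $K$ and $r$. Let $T:=8^{n+1}$ and $(\bu,\bv):=S(\cdot,0)e_T$, and let $t_*$ be one of the $2^n$ points of $\mathcal C\cap[8^n,2\cdot8^n)$. The $F_i$ are compactly supported, Lipschitz in $t$ and $W^{2,\infty}$ in $x$. By \eqref{adj}, the integral $\int(\bu F_1+\bv F_2)\,dx$ is non-decreasing on $[0,t_*]$.

At $t=0$ we have $F_2\geq A(0)/4$ for $|x|\leq\sqrt{t_*}/2$. At $t=t_*$ we have $F_i\leq4\cdot\one_{\{|x|\leq K\}}$. Thus $\int_{-K}^K\bw(t_*)\geq T^{-C_2/K}/C$. By Lemma \ref{ker}, $\bw\geq T^{-C_2/K}/C$ on $(t_*+1,t_*+2)\times(-1,1)$. These $2^n$ rectangles are disjoint, so
\[
I_{r,K^2}(T)\geq C^{-1}T^{1/3-C_2r/K}.
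\]
The lemma follows with $\gamma_0=1/(3C_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
For $\mu=\nu=1$ and a fixed non-trivial $f\geq0$, Lemma \ref{ker} gives $\|S(t,0)f\|_{1+P}^{1+P}\geq t^{-NP/2}/C$ when $t\geq1$. Hence $\Ps\geq2/N$.

If $N\geq2$ or $K<3$, then $1+2/N<r_*$. Summing Proposition \ref{decay}\,(i) over $T=2^j$ shows that $I_{r,\Lambda}(\infty)<\infty$ for $1+2/N<r<r_*$. So $\Ps=2/N$.

Let $N=1$ and $K\geq3$. For $1\leq\rho<r_*\leq3<r$, parts (i) and (ii) give
\[
\int_T^{2T}\|S(t,0)f\|_r^r\,dt\leq C\,T^{\frac{3-\rho}2-\frac{r-\rho}{8K}}\|f\|_1^r,\qquad T\geq1 .
\]
The exponent is negative for $\rho$ close to $r_*$ as soon as
\[
r>r_*+4K(3-r_*)=3+\frac{4K-1}{K-1}(K-3).
\]
Thus $\Ps\leq2+6(K-3)$. In particular $\Ps=2$ for $K=3$.

For $K>3$, Lemma \ref{lam} gives $\Ps>2$, and so $\Ps\geq K/4$ if $K\leq8$. For $K\geq8$, Lemma \ref{trap} gives $\gamma_0K\leq1+\Ps\leq2\Ps$. We take $\gamma=\min(1/4,\gamma_0/2)$.
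\end{proof}

\section{Possible global existence}\label{S4}

The super-solution used in \cite{Tr} requires $\|\bw(t)\|_\infty^P$ to be integrable in time, which is not available for general rates. We control instead the total mass produced by the reactions. From now on $w:=u+v$, $r:=1+P$ and $\mathcal N:=(u^{1+p},\kappa v^{1+q})$, so that
\begin{equation}\label{duh}
(u,v)(t)=S(t,0)(u_0,v_0)+\int_0^tS(t,s)\mathcal N(s)\,ds .
\end{equation}

\begin{lemma}\label{boot}
There is $\eta=\eta(N,c,d,\Lambda,P)>0$ with the following property. Let $1\leq T\leq\infty$ and $J\geq0$ satisfy
\begin{equation}\label{J}
\int_{s+1}^{s+T}\|S(t,s)f\|_r^r\,dt\leq J\|f\|_1^r\qquad\text{for all }s\geq0\text{ and all }f .
\end{equation}
If $m^P(1+J)\leq\eta$, then $T^*\geq T$, $w\leq1$ on $(0,T)\times\R^N$, and $\int_0^T\|w\|_r^r\,dt\leq m$.
\end{lemma}

\begin{proof}
Let $C_0$ be as in \eqref{loc}, and take $\eta$ so small that $4C_0m\leq1$. Consider a time $\tau<\min(T,T^*)$ such that
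\begin{equation}\label{ass}
\sup_{0<t<\tau}\|w(t)\|_\infty\leq4C_0m,\qquad X^r:=\int_0^\tau\|w\|_r^r\,dt\leq m .
\end{equation}
By \eqref{duh}, all small $\tau$ qualify. On $(0,\tau)$ we have $|\mathcal N|\leq w^r$, so $\int_0^\tau\|\mathcal N\|_1\,dt\leq m$.

Split the integral in \eqref{duh} into the parts $s<t-1$ and $s>t-1$. From \eqref{loc},
\[
\|w(t)\|_\infty\leq C_0m+C_0m+C_0(4C_0m)^r .
\]
In $L^r((0,\tau)\times\R^N)$, we bound the first part by Minkowski's inequality and \eqref{J}, and the second by \eqref{loc} and Young's inequality in time. This gives
\[
X\leq(C_0+J^{1/r})m+J^{1/r}m+C_0(4C_0m)^PX .
\]
For small $\eta$, we obtain $\|w(t)\|_\infty\leq3C_0m$ and $X^r\leq Cm^r(1+J)\leq m/2$. By continuity, \eqref{ass} holds for all $\tau<\min(T,T^*)$. In particular the solution cannot blow up before $T$.
\end{proof}

Time translates of $\Lambda$-admissible rates are $\Lambda$-admissible, so \eqref{J} always holds with $J=I_{r,\Lambda}(T)$.

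\begin{proof}[Proof of Theorem \ref{glob}]\leavevmode
\step{The case $P>\Ps$.} Since $I_{r,\Lambda}(\infty)<\infty$, Lemma \ref{boot} applies with $T=\infty$ when $m$ is small. As $w\leq1$, comparison gives $(u,v)(t)\leq e^{t-s}S(t,s)(u,v)(s)$. Lemma \ref{ker} then yields
\[
\|w(t)\|_\infty^r\leq C\int_{t-2}^{t-1}\|w(s)\|_r^r\,ds\longrightarrow0\qquad\text{as }t\to\infty .
\]

\step{The periodic case.} Here the method of \cite[Section 4]{Tr} applies. Let $(\bu,\bv)=S(\cdot,0)(u_0,v_0)$. By Proposition \ref{decay}\,(iii) and \eqref{loc}, $\|\bw(t)\|_\infty\leq Cm(1+t)^{-N/2}$. For small $m$, we thus have $2\bw\leq1$ and
\[
F(t):=\exp\int_0^t\big(2\|\bw(s)\|_\infty\big)^P\,ds\leq2 .
\]
Then $F'\bu\geq(F\bu)^{1+p}$ and $F'\bv\geq\kappa(F\bv)^{1+q}$. So $(F\bu,F\bv)$ is a global super-solution to \eqref{NL}, and it has the stated decay.
\end{proof}

\section{Systematic blow-up}\label{S5}

\subsection{Up to the Fujita exponent}

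We use the test function method \cite{MP}, with the integration over scales of Ikeda and Sobajima \cite{IS}. The additional difficulty is that only one component may carry the reaction of exponent $P$. A second test function controls the other component through the exchange term. The next lemma holds for every $P>0$.

\begin{lemma}\label{test}
There is $C=C(N,c,d,\Lambda,P)$ such that, if $t_0\geq0$, $1\leq R_0<T$ and $t_0+T\leq T^*$, then
\[
\Big(\int_{|x|^2<R_0/2}w(t_0,x)\,dx\Big)^P\int_{R_0}^TR^{-NP/2}\,dR\leq C .
\]
\end{lemma}

\begin{proof}
We may assume $t_0=0$ and, exchanging the roles of $u$ and $v$ if necessary, $P=p$. Let $M>0$ be the integral in parentheses. Fix smooth functions $\chi,\vartheta:\R\to[0,1]$ such that $\chi$ is non-increasing, $\chi=1$ on $(-\infty,1/2]$, $\chi=0$ on $[1,\infty)$, $\vartheta=0$ on $(-\infty,1/4]$ and $\vartheta=1$ on $[1/2,\infty)$. For $R_0\leq R<T$, let $\chi_R$ and $\vartheta_R$ be their values at $(t+|x|^2)/R$. Set
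\[
k:=4+\frac4p,\qquad\varphi:=\chi_R^k,\qquad\psi:=\vartheta_R\chi_R^{k-2},\qquad A_R:=\{t>0,\ R/4\leq t+|x|^2\leq R\}.
\]
For $t>0$ we have
\[
|\partial_t\varphi|+|\Delta\varphi|\leq\frac CR\psi,\qquad\psi+|\partial_t\psi|+|\Delta\psi|\leq C\chi_R^{k-4}\one_{A_R}.
\]
Testing the sum of the two equations against $\varphi$ gives
\[
M+\iint u^{1+p}\varphi\leq\frac CR\iint(u+v)\psi .
\]
The first equation implies $\Lambda^{-1}v\leq\partial_tu-c\Delta u+\Lambda u$. We test this against $\psi$. The term at $t=0$ is non-positive, so $\iint v\psi\leq C\iint_{A_R}u\chi_R^{k-4}$. Since $(k-4)(1+p)=k$ and $|A_R|=CR^{1+N/2}$, H\"older's inequality now yields
\[
\Big(M+\iint u^{1+p}\varphi\Big)^{1+p}\leq CR^{Np/2-1}y(R),\qquad y(R):=\iint_{A_R}u^{1+p}\chi_R^k .
\]

Let $Y(R):=\int_{R_0}^Ry(\rho)\,d\rho/\rho$. We have $\chi_\rho\leq\chi_R$ for $\rho\leq R$, and a given point lies in $A_\rho$ only for $\rho$ in an interval of the form $[\sigma,4\sigma]$. Hence $Y(R)\leq(\log4)\iint u^{1+p}\varphi$. Therefore
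\[
R^{-Np/2}\leq C\,Y'(R)\,(M+Y(R))^{-1-p},
\]
and we integrate over $(R_0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bu}]
Let $\Theta(T):=\int_1^TR^{-NP/2}\,dR$. It tends to infinity with $T$, because $P\leq2/N$. Choose $R_0\geq1$ such that $u_0+v_0$ has positive mass in $\{|x|^2<R_0/2\}$. Lemma \ref{test} gives $\Theta(T_\varepsilon)\leq\Theta(R_0)+C\varepsilon^{-P}$ for every $\varepsilon>0$. This proves blow-up and \eqref{life}.

If $1+P<r_*$, then \eqref{J} holds with $J=C(1+\Theta(T))$, by dyadic summation of Proposition \ref{decay}\,(i). For periodic rates, the same follows from (iii) and the conservation of mass. Lemma \ref{boot} then gives $\Theta(T_\varepsilon)\geq\varepsilon^{-P}/C$ for small $\varepsilon$, which is the reverse of \eqref{life}.
\end{proof}

\subsection{Beyond the Fujita exponent}

When $P<\Ps$, some rates make a datum of unit mass produce a large mass through the reaction. We first show that this datum can be taken flat, as in \eqref{eT}. We then alternate such rates with constant ones, which flatten the new mass so that the process can be repeated.

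\begin{proof}[Proof of Theorem \ref{bu2}]
By Theorems \ref{lin} and \ref{bu} we may assume $N=1$, and by scaling $a_+=1$. For any admissible rates, any $T>0$ and any compactly supported $f\geq0$, \eqref{wz} and Gronwall's lemma give
\begin{equation}\label{cosh}
\int\cosh\Big(\frac x{\sqrt T}\Big)|S(t,s)f|\,dx\leq e^{(t-s)/T}\int\cosh\Big(\frac x{\sqrt T}\Big)|f|\,dx .
\end{equation}

\step{Step 1: flat data.} We claim that there are $\Lambda\geq1$, times $\tau_n\to\infty$ and $\Lambda$-admissible rates $(\mu_n,\nu_n)$ for which $(\bu_n,\bv_n):=S(\cdot,0)e_{\tau_n}$ satisfies
\begin{equation}\label{Dn}
D_n:=\int_0^{\tau_n}\!\!\int_{|x|<\sqrt{\tau_n}}\min(\bu_n,\bv_n)^r\,dx\,dt\longrightarrow\infty .
\end{equation}

Pick $r_1\in(r,1+\Ps)$ and $\Lambda$ with $I_{r_1,\Lambda}(\infty)=\infty$. Write $I:=I_{r,\Lambda}$ and $\alpha:=(r_1-r)/(16K)$. By \eqref{loc}, $I(T)$ is finite for finite $T$. By Proposition \ref{decay}\,(ii),
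\[
I_{r_1,\Lambda}(\infty)\leq C\sum_{j\geq1}2^{-2\alpha j}I(2^j).
\]
So the sequence $2^{-\alpha j}I(2^j)$ is unbounded. Its successive maxima provide arbitrarily large $T$ with
\[
I(T)\geq T^\alpha,\qquad I(T/2)\leq2^{-\alpha}I(T).
\]
Fix such a $T$; no constant below depends on it. Let $\|\cdot\|_*$ be the norm of $L^r((T/2,T)\times\R)$, and define $\beta$ by $(2\beta)^r=(1-2^{-\alpha})/2$. There are $\Lambda$-admissible rates and a datum $f\geq0$ of unit mass such that
\[
\|S(\cdot,0)f\|_*\geq2\beta I(T)^{1/r}.
\]
This $f$ is a countable convex combination of data of unit mass supported in unit intervals. By the triangle inequality and a translation in $x$, we may assume that $f$ is supported in $[0,1]$.

By Proposition \ref{decay}\,(i), there is $s\in(T/8,T/4)$ such that $g:=S(s,0)f$ satisfies $\|g\|_2^2\leq CT^{-1/2}$. Let
\[
B:=\{|g|>AT^{-1/2}\}\cup\{|x|>A\sqrt T\}.
\]
By Chebyshev's inequality and \eqref{cosh}, $\|g\one_B\|_1\leq\beta$ for a large constant $A$. The definition of $I$ then gives $\|S(\cdot,s)(g\one_B)\|_*\leq\beta I(T)^{1/r}$. Outside $B$ we have $g\leq Ah$, where $h:=T^{-1/2}\one_{\{|x|\leq A\sqrt T\}}(1,1)$. Hence $(\bu,\bv):=S(\cdot,s)h$ satisfies $\|\bw\|_*^r\geq(\beta/A)^rT^\alpha$.

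For $T/2<t<T$, Lemma \ref{ker} gives
\[
\|\bw(t)\|_r\leq C\|G_{a_+}*\bw(t-1)\|_r\leq C\|G_{a_-}*\bw(t-1)\|_r\leq C\|\min(\bu,\bv)(t)\|_r .
\]
At these times $\bw\leq C$ by \eqref{loc}, and the mass of $\bw$ in $\{|x|\geq\sqrt T\log T\}$ is at most $C/T$ by \eqref{cosh}. With $\tau:=T\log^2T$, we obtain
\[
\int_{T/2}^T\int_{|x|<\sqrt\tau}\min(\bu,\bv)^r\,dx\,dt\geq C^{-1}T^\alpha-C .
\]
For large $T$ we have $e_\tau\geq h/\log T$. Shifting time by $s$ proves \eqref{Dn}, since $T^\alpha/\log^rT\to\infty$.

\step{Step 2: flattening.} Let $\tau\geq1$, and suppose that $\mu=\nu=1$ for $t_0+\tau<t<t_0+2\tau$. If $t_0\leq s\leq t_0+\tau$ and $f\geq0$, then
\begin{equation}\label{flat}
S(t_0+2\tau,s)f\geq\delta\,\Big(\int_{|x|<\sqrt\tau}|f|\,dx\Big)\,e_\tau,\qquad\delta=\delta(K)>0 .
\end{equation}
Indeed, we may assume that $f$ vanishes for $|x|\geq\sqrt\tau$. By \eqref{cosh} and $2e\cosh1<\cosh3$, at least half of the mass lies in $\{|x|\leq3\sqrt\tau\}$ at time $t_0+\tau$. We then apply the lower bound of Lemma \ref{ker} with $\Lambda=1$.

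\step{Step 3: conclusion.} After extracting a subsequence, we have $\tau_1\geq1$ and $\tau_{n+1}\geq(2\tau_n+2)\tau_n$. For all $n$ and all integers $1\leq j\leq\tau_n$, define
\[
(\mu,\nu)(t,x):=(\mu_n,\nu_n)(t-2j\tau_n,x)\qquad\text{if }2j\tau_n<t<(2j+1)\tau_n .
\]
These intervals are disjoint. At all other times, set $\mu=\nu=1$. The resulting rates are $\Lambda$-admissible.

Suppose that \eqref{NL} has a global solution. Fix a large $n$, and let $b_j$ be the largest number such that $(u,v)(2j\tau_n)\geq b_je_{\tau_n}$. By \eqref{duh} and \eqref{flat} with $t_0=0$,
\[
b_1\geq b_*:=\frac\delta2\|(u_0,v_0)\|_1>0 .
\]
For $1\leq j\leq\tau_n$ and $0<t<\tau_n$, comparison gives $(u,v)(2j\tau_n+t)\geq b_j(\bu_n,\bv_n)(t)$. Since $|\mathcal N|\geq\min(u,v)^{1+P}$, formulas \eqref{duh}, \eqref{Dn} and \eqref{flat} with $t_0=2j\tau_n$ yield
\[
b_{j+1}\geq\delta D_nb_j^{1+P}.
\]
For large $n$ we have $\delta D_nb_*^P\geq2$, and so $b_{j+1}\geq2^jb_*$ for all these $j$.

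On the other hand, Lemma \ref{test} with $t_0=2(j+1)\tau_n$, $R_0=2\tau_n$ and $T=4\tau_n$ gives $b_{j+1}\leq C\sqrt{\tau_n}$. For $j=\lfloor\tau_n\rfloor$ and $n$ large, the two bounds contradict each other. Hence every solution blows up.
\end{proof}

\end{document}
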